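\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\BB}{{\mathbb{B}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\Hs}{{\mathcal{H}}}
\newcommand{\Mb}{{\overline{M}}}
\newcommand{\Dt}{{\widetilde{D}}}
\newcommand{\Vt}{{\widetilde{V}}}
\newcommand{\Wt}{{\widetilde{W}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}

\title{Compression disks and geodesic core tunnels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimally parabolic geometrically finite hyperbolic
structures on a thickened torus with one 1--handle attached.  Lackenby
and Purcell proved that the core tunnel is isotopic to a geodesic,
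dual to a face of the Ford spine, along any real analytic path of such
structures that starts with a one--faced spine and keeps some
compression disk disjoint from the spine.  We give a short proof,
which treats one structure at a time and so needs no path.  Instead of
determining the Ford domain, we find a single point in the required
face.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An essential arc running from cusp to cusp in a hyperbolic 3--manifold
can always be pulled tight to a geodesic, but it may have to pass
through itself on the way.  Adams asked whether this can be avoided
when the arc is an \emph{unknotting tunnel}, that is, when its
exterior is a handlebody \cite{adams}.  He showed that it can if the
manifold has two cusps.  Further cases are due to Adams and Reid
\cite{adams-reid} and to Cooper, Futer, and Purcell \cite{cfp}.

Lackenby and Purcell \cite{lp} raised the same question for the core
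tunnel of the compression body $C$ obtained by adding a 1--handle to a
thickened torus.  They conjectured that in every geometrically finite
structure on $C$ this arc is isotopic to a geodesic, and moreover to
one dual to a face of the Ford domain.  As far as we know, both
conjectures are open.  Elzenaar has proposed an approach to the first
through cone manifolds \cite{elzenaar}.  When there are more
1--handles, Burton and Purcell showed that the geodesics homotopic to
core tunnels need not be embedded \cite{burton-purcell}.

The main theorem of \cite{lp}, Theorem 5.10 there, confirms both
conjectures along certain paths of structures.  It is restated below
as Corollary \ref{cor:path}.  Our aim is to give a simpler proof,
which also shows that the path is unnecessary.

\begin{theorem}\label{thm:main}
Give $C$ a minimally parabolic geometrically finite hyperbolic
structure, and suppose that some compression disk for $C$ is disjoint
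from the Ford spine.  Then the core tunnel is isotopic to an embedded
geodesic, dual to a face of the Ford spine.
\end{theorem}

The proof in \cite{lp} identifies the entire Ford domain.  To do so,
it combines the Poincar\'e polyhedron theorem with the description of
Ford domains of cyclic groups due to J{\o}rgensen \cite{jorgensen} and
to Drumm and Poritz \cite{drumm-poritz}.  It then carries the tunnel
along the path, using geometric convergence to show that faces persist
for an open set of time.

We need none of these tools, because one point of one face is enough.
If the disk is nonseparating, the point is the top of an isometric
sphere.  If the disk separates, the point lies on the axis of a
loxodromic generator.  A separation argument shows that this point is
in a face, and a convex triangle provides the isotopy to the dual
geodesic.  The outside facts we use are the standard ones recalled in
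Section \ref{sec:background}.

The idea that the disk isolates a cyclic subgroup comes from
\cite{lp}, and our version of it, Lemma \ref{lemma:local}, is in the
spirit of Klein's combination theorem \cite{maskit}.  That the
generator of a cyclic group contributes a face to its Ford domain is
contained in \cite{jorgensen, drumm-poritz}; we obtain it from the
one--line formula \eqref{eq:axis}.  The related question of when a
tunnel in a Dehn filling is dual to a face is studied in
\cite[Section 5]{cfp}.  Embeddedness of dual edges is familiar from
the convex hull construction of Epstein and Penner
\cite{epstein-penner}; see also \cite{akiyoshi-sakuma}.  We prove it
directly, along with the isotopy, in Lemma \ref{lemma:triangle}.

\section{Background and notation}\label{sec:background}

This section fixes terminology, which mostly agrees with that of
\cite{lp}.  We also put the definition of the core tunnel into a form
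that is easy to check in upper half space.

\subsection{Compression bodies}\label{subsec:compression}

Throughout, $C$ is the \emph{$(1;2)$--compression body}, the
orientable manifold consisting of $T^2\times[0,1]$ and a 1--handle
attached to $T^2\times\{1\}$.  We write
$\partial_-C=T^2\times\{0\}$.  The \emph{core tunnel} is the core of
the 1--handle, extended to $\partial_-C$ by two vertical arcs.  Its
endpoints may move on $\partial_-C$ during an isotopy.  A
\emph{compression disk} is a properly embedded disk whose boundary is
essential in $\partial C$.

The compression disks of $C$ are well known; see for example
\cite[Section 2]{biringer-vlamis}.  Up to isotopy, the only
nonseparating one is the cocore of the 1--handle, which cuts $C$ into
$T^2\times[0,1]$.  Every separating one cuts $C$ into a solid torus
and a copy of $T^2\times[0,1]$ containing $\partial_-C$.  In addition,
the product structure on $T^2\times[0,1]$ is unique up to an isotopy
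fixing one boundary component \cite[Lemma 3.5]{waldhausen}.  This and
the uniqueness of the cocore are the reason one may speak of
\emph{the} core tunnel: up to isotopy, it does not depend on how $C$
is written as a product with a 1--handle.

\begin{define}
Let $T$ be a torus and $\ell=\{z\}\times[0,\infty)$ a vertical line in
$T\times[0,\infty)$.  A \emph{cap} for $\ell$ is a ball, cut off by a
properly embedded disk, that meets $\ell$ in a single unknotted arc
running from $(z,0)$ to the disk.
\end{define}

\begin{lemma}\label{lemma:caps}
Let $\ell_1$, $\ell_2$ be vertical lines in $T\times[0,\infty)$ with
disjoint caps, each missing the other line.  Suppose
$C\setminus\partial_-C$ is obtained by cutting off the caps and gluing
the two resulting disks so that the remaining parts of $\ell_1$ and
$\ell_2$ join up.  Then the arc they form is the core tunnel.
\end{lemma}

\begin{proof}
A cap and its arc form a copy of $(\text{disk},\text{point})\times
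[0,1]$, attached to the rest along one end.  This can be absorbed into
a collar, so cutting off the caps leaves a product in which the two
arcs are still vertical.  Gluing the disks amounts to attaching a
1--handle whose core joins these arcs.
\end{proof}

\subsection{Hyperbolic structures}

Let $M=\HH^3/\Gamma$ be a geometrically finite hyperbolic structure on
the interior of $C$.  We assume it is \emph{minimally parabolic},
meaning that each parabolic element of $\Gamma<\PSL(2,\CC)$ is
conjugate into $\pi_1(\partial_-C)$.  We work in upper half space
$\HH^3=\CC\times(0,\infty)$, whose closure is the ball
$\BB=(\CC\times[0,\infty))\cup\{\infty\}$.  Place the cusp at
$\infty$.  Its stabilizer $\Gamma_\infty$ is then a lattice of
translations, and we set $T=\CC/\Gamma_\infty$.

Let $\Omega\subset\CC$ be the domain of discontinuity.  As usual, we
identify $C\setminus\partial_-C$ with
$\Mb=(\HH^3\cup\Omega)/\Gamma$, and $\partial_-C$ with a copy of $T$
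at infinite height in the cusp; see \cite{marden}.

\subsection{Ford domains and Ford spines}

Choose a closed horoball $H$ about $\infty$ whose distinct translates
under $\Gamma$ are disjoint.  From now on, \emph{horoball} means one
of these translates.  They form a locally finite family.  We write
$d(x,K)$ for the signed distance from a point $x$ to a horoball $K$,
so that $d(x,H)$ is a constant minus the logarithm of the height of
$x$.  For $g\notin\Gamma_\infty$, the points equidistant from $H$ and
$gH$ form a Euclidean hemisphere centered at $g(\infty)$, called an
\emph{isometric sphere}.

The \emph{cell} of a horoball is the set of points of $\HH^3$ that are
at least as near to it as to any other horoball.  Each cell is convex
and contains its horoball, and shrinking $H$ does not change the
cells.  The cell of $H$ is the \emph{equivariant Ford domain} $\F$.
It consists of the points on or outside all the isometric spheres, so
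it contains the vertical ray above each of its points.  The \emph{Ford
spine} is the image in $M$ of the closed faces of $\F$.  Its preimage
in $\HH^3$ is the set of points with more than one nearest horoball.

\section{Faces and dual edges}\label{sec:dual}

A face of $\F$ lying between $H$ and $gH$ has a \emph{dual edge},
namely the image in $M$ of the geodesic from $\infty$ to $g(\infty)$.
This geodesic need not pass through the face.  In this section we show
that the dual edge is nevertheless isotopic to an arc which does.

\begin{define}
A \emph{face point} is a point $p\in\F$ with exactly two nearest
horoballs, $H$ and $gH$.  By local finiteness, $p$ is interior to a
face of $\F$.  Let $a_p$ be the image in $M$ of the two geodesic rays
from $p$ to $\infty$ and to $g(\infty)$.  Equivalently, $a_p$ is the
image of the vertical rays above $p$ and $g^{-1}p$, both of which lie
in $\F$.
\end{define}

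\begin{lemma}\label{lemma:triangle}
Let $p$ be a face point.  Then $a_p$ and the edge dual to the face
containing $p$ are embedded, and they are isotopic.
\end{lemma}

\begin{proof}
Let $\Theta\subset\HH^3$ be the triangle, possibly degenerate, with
vertices $p$, $\infty$, and $g(\infty)$.  We show that it lies in the
interior of the Dirichlet domain centered at $p$.

Let $k\in\Gamma$ be nontrivial.  For $K=H$ and $K=gH$ we have
\[
d(p,K)\leq d(p,k^{-1}K)=d(kp,K).
\]
Hence the center of $K$ is in the closure of the half space
$\{x: d(x,p)\leq d(x,kp)\}$, and it is in the closure of the bounding
plane only if equality holds.  Equality cannot hold for both choices
of $K$, for then $k$ would preserve the pair $\{H,gH\}$ and fix the
midpoint of the shortest segment between them.  So all three vertices
of $\Theta$ lie in the closed half space, and at most one, an ideal
one, lies on the plane.  By convexity, $d(x,p)<d(x,kp)$ for all
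$x\in\Theta$.

It follows that $\Theta$ injects into $M$.  If $\Theta$ is degenerate,
the two arcs coincide.  Otherwise its ends map to two disjoint
vertical strips in the cusp, so its closure in $C$ is an embedded
disk.  This disk is bounded by $a_p$, the dual edge, and two arcs on
$\partial_-C$.  Slide $a_p$ across it.
\end{proof}

\section{Compression disks and tunnels}\label{sec:tunnels}

Now suppose that $D$ is a compression disk disjoint from the Ford
spine.  We first use the lifts of $D$ to limit which horoballs can be
nearest to a point.  We then find a face point $p$ for which $a_p$ is
the core tunnel.

\subsection{Walls and nearest horoballs}

\begin{lemma}\label{lemma:box}
We may assume that $D$ has a lift of the form
\[
\Dt=(\partial\Delta\times[0,R])\cup(\Delta\times\{R\}),
\]
lying below $H$, where $\Delta\subset\CC$ is a closed topological disk
that embeds in $T$, and $H$ is the only nearest horoball to each point
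of $\Dt\cap\HH^3$.
\end{lemma}

\begin{proof}
Since $D$ misses the spine, some lift of $D$ has its interior in $\F$.
The boundary of this lift is a Jordan curve in $\Omega$, disjoint from
all its other translates under $\Gamma$.  Let $\Delta\subset\CC$ be
the disk it bounds.  A compact set cannot contain a nontrivial
Euclidean translate of itself, so the translates of $\Delta$ under
$\Gamma_\infty$ are disjoint.

Let $R$ be the height of $\partial H$.  The curve $\partial\Delta$ is
in the closure of $\F$, so it misses the open disk beneath each
isometric sphere.  Therefore every point of $\Dt\cap\HH^3$ has $H$ as
its only nearest horoball.  It follows that the translates of $\Dt$
under $\Gamma$ are disjoint, and so $\Dt$ projects to an embedded disk
with the same boundary as $D$.  Replace $D$ with this disk, and shrink
$H$.
\end{proof}

The disk $\Dt$ cuts $\BB$ into two closed balls: the box
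$E=\Delta\times[0,R]$, and a ball $A$ containing $\infty$.

For $k\in\Gamma$, call $k\Dt$ a \emph{wall}, and say that it
\emph{belongs} to the horoball $kH$.  Thus the cell of a horoball
meets exactly those walls that belong to it.  The walls cut
$\HH^3\cup\Omega$ into closed \emph{regions}, which are universal
covers of the pieces of $\Mb$ cut along $D$.  By Section
\ref{subsec:compression}, the stabilizer of a region $U$ is isomorphic
to $\ZZ$ or $\ZZ\times\ZZ$.  The walls of $U$ form one orbit under the
stabilizer for each copy of $D$ in the boundary of the piece.

Each wall of $U$ cuts off a closed ball from $\BB$, on the side away
from $U$.  We say this ball lies \emph{behind} the wall.  These balls
are disjoint, and together with $U$ they cover $\HH^3\cup\Omega$.
They also cover the limit set, apart from the fixed points of the
stabilizer.  Indeed, they accumulate only at those fixed points, they
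contain all other centers of horoballs, and the centers are dense in
the limit set.

\begin{lemma}\label{lemma:local}
Let $U$ be a region, and let $\Hs_U$ be the set of horoballs to which
its walls belong.  Suppose $p\in\HH^3$ has more than one nearest
member of $\Hs_U$.  Then $p$ is in the interior of $U$, and every
horoball nearest to $p$ is in $\Hs_U$.
\end{lemma}

\begin{proof}
Let $S$ be a wall belonging to $K$, and let $K'$ be another horoball.
The half space $\{x:d(x,K')\leq d(x,K)\}$ is connected, contains $K'$,
and misses $S$.  Consequently,
\begin{equation}\label{eq:wall}
d(p,K)<d(p,K')\quad\text{if $S$ contains $p$ or separates $p$ from $K'$.}
\end{equation}

Suppose $p$ lies in the ball behind a wall $S$ of $U$, belonging to
$K$.  The cell of any other $K'\in\Hs_U$ meets $U$ and misses $S$, so
$K'$ is on the same side of $S$ as $U$.  By \eqref{eq:wall}, $K$ is
the only nearest member of $\Hs_U$, contrary to hypothesis.  So $p$ is
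in the interior of $U$.

If $K'\notin\Hs_U$, then its cell misses the walls of $U$.  The cell
is not contained in $U$, since it meets some other wall.  Hence it
lies behind a wall of $U$, and \eqref{eq:wall} shows that $K'$ is not
nearest to $p$.
\end{proof}

\subsection{Geodesic core tunnels}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:triangle}, it suffices to find a face point $p$
such that $a_p$ is the core tunnel.

Let $\Wt$ be the region containing $H$.  It covers the product piece,
so its stabilizer is $\Gamma_\infty$.  The disk $\Dt$ is one of its
walls, with $E$ behind it, because a vertical ray from the top of $E$
stays in $\F$ and meets no further wall.

\smallskip
\emph{Case 1: $D$ is nonseparating.}
The region on the other side of $\Dt$ is $g^{-1}\Wt$ for some
$g\in\Gamma\setminus\Gamma_\infty$.  Up to the action of
$\Gamma_\infty$, the walls of $\Wt$ are $\Dt$ and $g\Dt$, and the
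balls behind them are $E$ and $gA$.  So $\Mb$ is obtained from
$T\times[0,\infty)$ by cutting off the disjoint balls $E$ and $gA$ and
gluing $\Dt$ to $g\Dt$ by $g$.

The set $\Hs_{\Wt}$ consists of $H$ and the translates of $gH$ under
$\Gamma_\infty$.  Let $p$ be the highest point of the isometric sphere
between $H$ and $gH$.  The top of a hemisphere is strictly outside
every nontrivial horizontal translate of that hemisphere.  Hence the
members of $\Hs_{\Wt}$ nearest to $p$ are exactly $H$ and $gH$, and
$p$ is a face point by Lemma \ref{lemma:local}.

Let $\ell_1$ and $\ell_2=g\ell_1$ be the vertical lines through
$g^{-1}p$ and $p$.  Their feet are $g^{-1}(\infty)\in
\operatorname{int}\Delta$ and $g(\infty)\in gA$.  So among the walls
belonging to $H$, the line $\ell_1$ meets only $\Dt$, once, and
$\ell_2$ meets none.  As $\ell_1\subset\F\cup g^{-1}\F$, it follows
that $\Dt$ is the only wall meeting $\ell_1$, and $g\Dt$ is the only
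wall meeting $\ell_2$.  The arcs $\ell_1\cap E$ and $\ell_1\cap A$ are
unknotted in $E$ and $A$, as one sees by applying a homeomorphism of
$\CC$ that makes $\Delta$ round.  Thus $E$ and $gA$ are caps for
$\ell_1$ and $\ell_2$, and $a_p$ is the core tunnel by Lemma
\ref{lemma:caps}.

\smallskip
\emph{Case 2: $D$ is separating.}
The region $\Vt\subset E$ on the other side of $\Dt$ covers a solid
torus $V$.  Let $g$ generate its stabilizer.  By van Kampen's theorem
$\Gamma=\Gamma_\infty*\langle g\rangle$, so $g$ is not conjugate into
$\Gamma_\infty$ and is therefore loxodromic.  The walls of $\Vt$ are
the disks $g^n\Dt$, and $\Hs_{\Vt}=\{g^nH:n\in\ZZ\}$.

The axis of $g$ is a Euclidean semicircle, of radius $r$ say.
Parameterize it by arc length as $x(s)$, with $x(0)$ its highest point
and $g\,x(s)=x(s+L)$, where $L>0$.  The height of $x(s)$ is
$r/\cosh s$, so
\begin{equation}\label{eq:axis}
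d(x(s),g^nH)=d(x(s-nL),H)=d(x(0),H)+\log\cosh(s-nL).
\end{equation}
For $s=L/2$, this is least exactly when $n=0$ or $n=1$.  By Lemma
\ref{lemma:local}, $p=x(L/2)$ is a face point, and it lies in the
interior of $\Vt$.

To identify $a_p$, we compare $\Mb$ with the solid torus
$N=(\BB\setminus\operatorname{Fix}(g))/\langle g\rangle$, which is the
union of $V$ and $A$.  For a surface $\Sigma$ containing $\Delta$, let
$Y(\Sigma)$ be the result of cutting off the box $E$ from
$\Sigma\times[0,\infty)$ and gluing on $V$ along $\Dt$.  Then
\[
Y(T)=\Mb\qquad\text{and}\qquad Y(\CC)=N\setminus\{\infty\}.
\]
The vertical rays above $p$ and $g^{-1}p$ start in $\Vt$ and lie in
$\F$, so they remain in $\Vt$ until they pass through the top of $E$.
Therefore their images in $\Mb$ and in $N$ form the same arc $a_p$ in
the common part $Y(\Delta)$.

Now take the planes orthogonal to the axis at $g^{-1}p=x(-L/2)$ and
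$p=x(L/2)$.  The orthogonal plane at $x(0)$ is vertical and lies
strictly between them, so they are hemispheres cutting off disjoint
closed half balls $B_1$ and $B_2$.  What remains is a fundamental
domain for $\langle g\rangle$.  Thus $Y(\CC)$ is also obtained from
$\CC\times[0,\infty)$ by cutting off $B_1$ and $B_2$ and gluing the
hemispheres by $g$.  Choose a round disk $\Delta'$ whose interior
contains $\Delta$ and the bases of both half balls.  Deleting
$(\CC\setminus\Delta')\times[0,\infty)$ from the two descriptions of
$Y(\CC)$, we find that $Y(\Delta')$ is obtained from
$\Delta'\times[0,\infty)$ by the same cutting and gluing.

Finally, extend the embedding $\Delta\to T$ to a topological embedding
$\Delta'\to T$, by sending the annulus between the two disks to a thin
collar of $\Delta$.  Then $\Mb=Y(T)$ is the union of $Y(\Delta')$ and
$(T\setminus\Delta')\times[0,\infty)$.  It is therefore obtained from
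$T\times[0,\infty)$ by cutting off the images of $B_1$ and $B_2$ and
gluing.  These images are caps for two vertical lines, whose remaining
parts form $a_p$.  By Lemma \ref{lemma:caps}, $a_p$ is the core
tunnel.
\end{proof}

The theorem of Lackenby and Purcell is a special case.

\begin{cor}[{\cite[Theorem 5.10]{lp}}]\label{cor:path}
Let $M_t=\HH^3/\rho_t(\pi_1(C))$ be a real analytic path of minimally
parabolic geometrically finite structures on $C$, where the Ford spine
of $M_0$ has a single face.  Assume that for each $t>0$, some
compression disk $D_t$ misses the faces of the Ford spine of $M_t$.
Then for each $t>0$, the core tunnel is isotopic in $M_t$ to a
geodesic edge dual to the Ford spine.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to $M_t$ and $D_t$.
\end{proof}

\end{document}
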